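\documentclass{amsart}
\usepackage{amssymb}
\usepackage{fullpage}

\newtheorem*{theoremnonum}{Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\I}{\mathbb{I}}

\begin{document}

\title{Traces and the Rank of a Quiver Representation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kinser's theorem on the global rank of a quiver representation. The global tensor functor is described by a pairing between vectors and linear forms. For a tensor product, each value of this pairing is the trace of an endomorphism of one factor, and multiplicativity reduces to the fact that a nilpotent endomorphism has trace zero. The proof applies to every field and every connected quiver, and uses only elementary linear algebra.
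\end{abstract}
\maketitle

\section{Introduction}

Let $K$ be any field and $Q$ a finite connected quiver, in which loops and oriented cycles are permitted. Finite dimensional representations of $Q$ can be tensored vertex by vertex, and the resulting product on $\rep(Q)$ has a unit $\I$. By a \textbf{tensor functor} we mean an additive functor $F$ together with isomorphisms
\[
F(\I)\cong \I \qquad\text{and}\qquad F(V)\otimes F(W)\cong F(V\otimes W),
\]
the second being natural in $V,W$ and compatible with associativity and commutativity.

The basic example comes from the quiver with one arrow between two vertices. There, taking the image of a linear map is a tensor functor, which accounts for the formula $\rank(A\otimes B)=\rank A\cdot\rank B$. Kinser \cite{K1} extended this example to all $Q$. A representation $V$ has a largest subrepresentation $\cE V$ whose maps are all surjective, and a largest quotient $\cM V$ whose maps are all injective. His \textbf{global tensor functor} is
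\[
\cR_Q V:=\im(\cE V\hookrightarrow V\twoheadrightarrow \cM V).
\]
Our purpose is to give a simpler proof of the main theorem of \cite{K1}.

\begin{theoremnonum}[Kinser]
For every connected quiver $Q$ and every $V\in\rep(Q)$, the following hold.
\begin{enumerate}
\item[(a)] $\cR_Q\colon\rep(Q)\to\rep(Q)$ is a tensor functor, and $D\circ\cR_Q\cong\cR_{Q^{op}}\circ D$, where $D$ is vector space duality. \textup{(Theorem \ref{multthm}, Proposition \ref{pairprop})}
\item[(b)] Each arrow acts invertibly on $\cR_QV$. Up to isomorphism, the \textbf{global rank functor} $V\mapsto(\cR_QV)_x$ is therefore the same for all vertices $x$. \textup{(Proposition \ref{pairprop})}
\item[(c)] If $Q$ is a tree, then $V$ has a direct summand isomorphic to $\cR_QV$. \textup{(Theorem \ref{treethm})}
\end{enumerate}
\end{theoremnonum}

The difficulty lies in (a), because neither $\cE$ nor $\cM$ commutes with tensor product. The proof in \cite{K1} combines a contraction lemma, its dual, and a diagram of natural transformations among six bifunctors (see Remark \ref{comparermk}). We know of no other proof; the sequel \cite{K2} quotes the result. Here we replace that argument by one observation. A tensor $t\in\cE(V\otimes W)_x$ and a form $s\in\cE D(V\otimes W)_x$ contract to an endomorphism of $V_x$ with trace $s(t)$, and high powers of this endomorphism take values in $(\cE V)_x$. It follows in a few lines that $s(t)=0$ whenever $s$ vanishes on $(\cE V\otimes\cE W)_x$, and this gives multiplicativity.

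Several ingredients have precedents. Kinser's lemma also contracts a tensor to produce a subrepresentation with surjective maps, but it uses a form on one factor and involves no endomorphisms. Traces of nilpotent endomorphisms were used by Benson and Carlson \cite{BC} to detect trivial summands in tensor products of modules over a group algebra, and that is the model for our argument. The comparison of $AH$ with $HA$ in Lemma \ref{imagelem} is classical (cf.\ \cite{F}). For (c) we keep Kinser's idea of extending a vector along a tree, and omit the limits and colimits. The limit approach to the multiplicity of $\I$ has since been carried over to posets \cite{CL} and to small categories \cite{BDL}. No result of these papers is assumed below.

\section{Definitions}

A \textbf{representation} $V$ of $Q$ consists of a finite dimensional $K$-vector space $V_x$ for each vertex $x$ and a linear map $V_a\colon V_x\to V_y$ for each arrow $a\colon x\to y$. Morphisms are families of linear maps commuting with the arrows. We set
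\[
(V\otimes W)_x=V_x\otimes W_x,\qquad (V\otimes W)_a=V_a\otimes W_a,\qquad \I_x=K,\qquad \I_a=\mathrm{id}_K .
\]
The \textbf{dual} $DV$ is the representation of the opposite quiver $Q^{op}$ with spaces $V_x^*$ and maps $V_a^*$. We identify $DDV$ with $V$ and $D(V\otimes W)$ with $DV\otimes DW$. Since $Q^{op}$ is again a connected quiver, anything proved for $V$ may also be applied to $DV$, and we drop the quiver from the notation.

A representation is \textbf{epimorphic} if all its maps are surjective, and \textbf{monomorphic} if they are all injective. Thus an epimorphic subrepresentation of $V$ is a family of subspaces $U_x\subseteq V_x$ such that
\[
V_a(U_x)=U_y\qquad\text{for every arrow } a\colon x\to y .
\]
Sums, homomorphic images and tensor products of such families are again epimorphic. In particular there is a largest one, $\cE V$. Every morphism $V\to W$ sends $\cE V$ into $\cE W$, and $\cE V\otimes\cE W\subseteq\cE(V\otimes W)$.

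\section{The Global Tensor Functor and its Pairing}

Taking annihilators is an inclusion-reversing bijection between the subrepresentations of $V$ and those of $DV$. A quotient $V/N$ is monomorphic exactly when its dual $N^\perp$ is epimorphic. Hence $\cM V=V/(\cE DV)^\perp$, and
\begin{equation}\label{defeq}
\cR V=\cE V\big/\bigl(\cE V\cap(\cE DV)^\perp\bigr).
\end{equation}
We write $[v]$ for the class of $v\in(\cE V)_x$. So $[v]=0$ means that $\lambda(v)=0$ for all $\lambda\in(\cE DV)_x$.

\begin{prop}\label{pairprop}
The functor $\cR$ is $K$-linear, hence additive, and $\cR\I=\I$. The formula $\langle[v],[\lambda]\rangle=\lambda(v)$ defines perfect pairings
\[
(\cR V)_x\times(\cR DV)_x\to K,
\]
which give a natural isomorphism $\cR DV\cong D\cR V$. Every map $(\cR V)_a$ is invertible, and the functors $V\mapsto(\cR V)_x$ are isomorphic to one another.
\end{prop}

\begin{proof}
A morphism $\varphi\colon V\to W$ sends $\cE V$ into $\cE W$, and its transpose sends $\cE DW$ into $\cE DV$. So it induces the morphism $\cR\varphi\colon[v]\mapsto[\varphi v]$, which is linear in $\varphi$. Clearly $\cR\I=\I$.

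By \eqref{defeq} for $V$ and $DV$, the displayed pairing is the evaluation pairing $(\cE V)_x\times(\cE DV)_x\to K$ with its left and right kernels divided out. It is therefore perfect. The identity $\lambda(\psi v)=(\psi^*\lambda)(v)$, for $\psi=V_a$ and $\psi=\varphi_x$, shows that $\cR DV\cong D\cR V$ as representations and naturally in $V$.

Both $\cR V$ and $\cR DV$ are quotients of epimorphic representations. Thus $(\cR V)_a$ and its transpose are surjective, so $(\cR V)_a$ is invertible. Composing these maps and their inverses along a walk from $x$ to $y$ gives an isomorphism $(\cR V)_x\cong(\cR V)_y$ natural in $V$.
\end{proof}

The common dimension of the spaces $(\cR V)_x$ is the \textbf{global rank} $r_Q(V)$.

\section{Splitting for Trees}

\begin{theorem}\label{treethm}
Let $Q$ be a tree and $r=r_Q(V)$. Then $\cR V\cong\I^{\oplus r}$, and $\I^{\oplus r}$ is isomorphic to a direct summand of $V$. In particular, $\cR V=0$ for every indecomposable $V\not\cong\I$.
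\end{theorem}

\begin{proof}
Fix a vertex $x$. Any $v\in(\cE V)_x$ is the image of $1\in\I_x$ under a morphism $\I\to\cE V$. To build one, move outward from $x$, applying $V_a$ when an arrow $a$ is crossed forwards and choosing a preimage in $\cE V$ when it is crossed backwards. Each vertex is reached only once, so the choices do not conflict. The same construction in $DV$ extends any $\lambda\in(\cE DV)_x$ to a morphism $V\to\I$.

Apply this to representatives of dual bases of $(\cR V)_x$ and $(\cR DV)_x$. We obtain morphisms
\[
\iota\colon\I^{\oplus r}\to\cE V\subseteq V\qquad\text{and}\qquad\pi\colon V\to\I^{\oplus r}
\]
such that, at $x$, the composite $\pi\iota$ is the identity and $\I^{\oplus r}\to\cE V\to\cR V$ is bijective. All arrows act invertibly on $\I^{\oplus r}$ and on $\cR V$, and $Q$ is connected, so both properties hold at every vertex.
\end{proof}

\section{Tensor Products and Traces}

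We return to an arbitrary connected quiver.

\begin{theorem}\label{multthm}
There is a natural isomorphism
\[
c_{V,W}\colon\cR V\otimes\cR W\to\cR(V\otimes W),\qquad [v]\otimes[w]\mapsto[v\otimes w],
\]
and it makes $\cR$ a tensor functor.
\end{theorem}

The following example from \cite{K1} shows what has to be overcome.

\begin{example}
Let $Q$ have two arrows from $x$ to $y$. Let $V$ and $W$ have the space $K$ at both vertices, with the arrows acting as $(1,0)$ on $V$ and as $(0,1)$ on $W$. Then $\cE V\otimes\cE W=0$, whereas $\cE(V\otimes W)_x=K$. The extra tensors do not survive in $\cR(V\otimes W)$, because $\cE D(V\otimes W)_x=0$.
\end{example}

We prepare for the proof with two lemmas. Fix $V$ and $W$, and put
\[
T=\cE(V\otimes W),\qquad S=\cE D(V\otimes W).
\]
Choose $n\ge1$ at least as large as every $\dim V_x$ and $\dim W_x$. Then $\im e^n=\im e^{n+1}$ for every endomorphism $e$ of one of these spaces.

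\begin{definition}
The \textbf{contraction} of a tensor $t=\sum_i v_i\otimes w_i\in T_x$ with a form $s\in S_x$ is the endomorphism
\[
e_{t,s}\colon V_x\to V_x,\qquad v\mapsto\sum_i s(v\otimes w_i)\,v_i .
\]
Its trace is $\sum_i s(v_i\otimes w_i)=s(t)$.
\end{definition}

\begin{lemma}\label{imagelem}
For all $t\in T_x$ and $s\in S_x$ we have $\im e_{t,s}^{\,n}\subseteq(\cE V)_x$.
\end{lemma}

\begin{proof}
Let $U_x$ be the sum of the spaces $\im e_{t,s}^{\,n}$ over all $(t,s)\in T_x\times S_x$. It suffices to show that $V_a(U_x)=U_y$ for each arrow $a\colon x\to y$.

Write $A=V_a$ and $B=W_a$. For $t=\sum v_i\otimes w_i\in T_x$ and $s\in S_y$, set
\[
t'=(A\otimes B)t\in T_y,\qquad s'=s\circ(A\otimes B)\in S_x,
\]
and define $H\colon V_y\to V_x$ by $H(v)=\sum s(v\otimes Bw_i)\,v_i$. Then
\[
e_{t,s'}=HA\qquad\text{and}\qquad e_{t',s}=AH .
\]
From $(AH)^{n+1}=A(HA)^nH$ and $A(HA)^n=(AH)^nA$ we get
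\[
\im(AH)^{n+1}\subseteq A\bigl(\im(HA)^n\bigr)\subseteq\im(AH)^n .
\]
The outer terms are equal, so $A(\im e_{t,s'}^{\,n})=\im e_{t',s}^{\,n}$. Now sum over $(t,s)\in T_x\times S_y$. Because $S$ and $T$ are epimorphic, $(t,s')$ takes every value in $T_x\times S_x$ and $(t',s)$ takes every value in $T_y\times S_y$. Hence $A(U_x)=U_y$.
\end{proof}

\begin{lemma}\label{tracelem}
If $s\in S_x$ vanishes on $(\cE V)_x\otimes(\cE W)_x$, then it vanishes on $T_x$.
\end{lemma}

\begin{proof}
Take $t=\sum v_i\otimes w_i\in T_x$ and put $e=e_{t,s}$. Let $f\colon w\mapsto\sum s(v_i\otimes w)\,w_i$ be the contraction on $W_x$ obtained by exchanging the two factors. For all $v\in V_x$ and $w\in W_x$,
\[
s(ev\otimes w)=\sum_i s(v\otimes w_i)\,s(v_i\otimes w)=s(v\otimes fw).
\]
Lemma \ref{imagelem}, applied to each factor, gives $e^nv\in(\cE V)_x$ and $f^nw\in(\cE W)_x$. Therefore
\[
e^{2n+1}v=\sum_i s(e^{2n}v\otimes w_i)\,v_i=\sum_i s(e^nv\otimes f^nw_i)\,v_i=0 .
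\]
So $e$ is nilpotent, and $s(t)=\tr e=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{multthm}]
Consider the two morphisms
\[
\cR V\otimes\cR W\xleftarrow{\ p\ }\cE V\otimes\cE W\xrightarrow{\ q\ }\cR(V\otimes W)
\]
given by $p(v\otimes w)=[v]\otimes[w]$ and $q(v\otimes w)=[v\otimes w]$. We show that they are surjective and have the same kernel.

The map $p$ is surjective by definition. Lemma \ref{tracelem} says that a class $[s]\in\cR D(V\otimes W)_x$ which is orthogonal to $\im q_x$ is zero. The pairing of Proposition \ref{pairprop} is perfect, so $q$ is surjective too.

Applying this conclusion to $DV$ and $DW$, we see that $\cR D(V\otimes W)_x$ is spanned by the classes $[\lambda\otimes\mu]$ with $\lambda\in(\cE DV)_x$ and $\mu\in(\cE DW)_x$. Thus $q_x(u)=0$ if and only if $(\lambda\otimes\mu)(u)=0$ for all such $\lambda$ and $\mu$. The same condition is equivalent to $p_x(u)=0$, since a tensor product of perfect pairings is perfect. Hence $\ker p=\ker q$, and the stated formula defines an isomorphism $c_{V,W}$.

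The remaining compatibilities can be checked on pure tensors. The two composites in the naturality square for morphisms $\varphi,\psi$ both send $[v]\otimes[w]$ to $[\varphi v\otimes\psi w]$. Those in the commutativity square both send it to $[w\otimes v]$. Those in the associativity diagram both send $[u]\otimes([v]\otimes[w])$ to $[(u\otimes v)\otimes w]$. Finally, $\cR$ is additive and $\cR\I=\I$ by Proposition \ref{pairprop}, and $c_{\I,V}$ sends $1\otimes[v]$ to $[1\otimes v]$.
\end{proof}

Since $c_{V,W}$ is a morphism of representations, the isomorphisms $(\cR V)_x\cong(\cR V)_y$ of Proposition \ref{pairprop} respect it. All parts of the theorem in the introduction are now proved.

\begin{remark}\label{comparermk}
The lemma used in \cite{K1} states that the image of $\cE(V\otimes W)$ in $V\otimes\cM W$ lies in $\cE V\otimes\cM W$. Together with its symmetric and dual versions, it yields maps
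\[
\cE(V\otimes W)\xrightarrow{\ \alpha\ }\cR V\otimes\cR W\xrightarrow{\ \beta\ }\cM(V\otimes W).
\]
The proof there ends with a commutative diagram which identifies $\beta\alpha$ with the canonical map $\cE(V\otimes W)\to\cM(V\otimes W)$. This identity is not verified separately in \cite{K1}, and it has real content: when $\cR V=0$, it is the assertion that $\cR(V\otimes W)=0$. In our proof that work is done by Lemma \ref{tracelem}, and neither Kinser's lemma nor the maps $\alpha$ and $\beta$ are needed.
\end{remark}

\section{Application to Rank Functions and Schur Functors}

We close by recovering two consequences found in \cite{K1}. The \textbf{representation ring} $R(Q)$ is generated by the isomorphism classes in $\rep(Q)$, with sum and product induced by $\oplus$ and $\otimes$. In characteristic zero, the \textbf{Schur functor} $S^\nu$ of a partition $\nu$ of $k$ sends $V$ to the image in $V^{\otimes k}$ of the normalized Young symmetrizer of $\nu$, an idempotent of the group algebra $K[\mathfrak S_k]$.

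\begin{corollary}
The global rank extends to a ring homomorphism $r_Q\colon R(Q)\to\mathbb Z$. If $K$ has characteristic zero, then $\cR\circ S^\nu\cong S^\nu\circ\cR$ for every partition $\nu$.
\end{corollary}

\begin{proof}
The first claim follows from Proposition \ref{pairprop} and Theorem \ref{multthm} by taking dimensions. For the second, iterate $c$ to get the natural isomorphism
\[
(\cR V)^{\otimes k}\to\cR(V^{\otimes k}),\qquad [v_1]\otimes\dots\otimes[v_k]\mapsto[v_1\otimes\dots\otimes v_k].
\]
It commutes with permutations of the factors, and hence with $K[\mathfrak S_k]$ because $\cR$ is $K$-linear. An additive functor preserves images of idempotents, so this isomorphism restricts to $S^\nu(\cR V)\cong\cR(S^\nu V)$.
\end{proof}

\end{document}
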